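# A short proof of the central limit theorem for Dirichlet $L$-functions at the zeros of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Çiçek, Gonek and Kirila that, under GRH and a spacing hypothesis, linear combinations of the values $\log|L(\rho,\chi)|$ at the zeros $\rho$ of $\zeta$ are asymptotically normal. The main observation is that a random ordinate in $(0,T]$, displaced at random by slightly more than the mean spacing, is asymptotically uniform on $[0,T]$ in total variation. As a result, no moment over the zeros has to be computed. The same argument identifies the spacing condition that is necessary and sufficient for the theorem.

## 1. Introduction

Assume the Generalized Riemann Hypothesis (GRH). Write $\rho=\frac12+i\gamma$ for the nontrivial zeros of $\zeta(s)$ and $\frac12+i\gamma_\chi$ for those of $L(s,\chi)$. Zeros are counted with multiplicity, and $N(T)$ is the number of $\gamma$ in $(0,T]$. Put
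$$\eta_\chi(\gamma)=\min_{\gamma_\chi}|\gamma-\gamma_\chi|.$$
Hypothesis $\mathscr H_{0,\chi}$ of [CGK] states that
$$\lim_{\varepsilon\to0^+}\limsup_{T\to\infty}\frac1{N(T)}\#\Big\{0<\gamma\le T:\ \eta_\chi(\gamma)\le\frac{\varepsilon}{\log T}\Big\}=0 .$$

Fix distinct nonprincipal primitive characters $\chi_1,\dots,\chi_J$ and real numbers $a_1,\dots,a_J$, not all zero. Set
$$\mathcal L(\rho)=\sum_{j:\,a_j\ne0} a_j\log|L(\rho,\chi_j)|,\qquad \sigma=\sqrt{\tfrac12(a_1^2+\dots+a_J^2)\log\log T}.$$

**Theorem 1.** *Assume GRH and $\mathscr H_{0,\chi_j}$ for each $j$. Then for all $A<B$,*
$$\lim_{T\to\infty}\frac1{N(T)}\#\Big\{0<\gamma\le T:\ \frac{\mathcal L(\rho)}{\sigma}\in[A,B]\Big\}=\frac1{\sqrt{2\pi}}\int_A^Be^{-x^2/2}\,dx. \tag{1}$$

Zeros at which $\mathcal L(\rho)$ is undefined are not included in the set in (1). Theorem 1 is the main theorem of Çiçek, Gonek and Kirila [CGK, Theorem 1.1]. They also assume Hypothesis $\mathscr D$, that $L(\rho,\chi)$ never vanishes, which we do not need.

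### Previous work

The analogue of Theorem 1 for a uniformly chosen height is due to Selberg [Se]; see also Bombieri and Hejhal [BH]. Radziwiłł and Soundararajan [RS1] gave a short proof of Selberg's theorem for $\zeta$, which Hsu and Wong [HW] extended to Dirichlet $L$-functions.

For sampling at zeros, Hejhal [He] proved a conditional central limit theorem for $\log|\zeta'(\rho)|$. Çiçek [C1] added a rate of convergence and also treated $\log\zeta(\rho+z)$. Her preprint [C2] gives (1), with a rate, under a stronger power-law spacing hypothesis.

The only arguments for (1) that I know are those of [C2] and [CGK]. Both have three stages:

1. Approximate $\log|L(\rho,\chi)|$ by a prime sum using Selberg's method, which leaves four remainder terms to estimate.
2. Compute moments of growing order of the prime sum over the zeros, using the Landau–Gonek formula [G] and several results of [C1].
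3. Sum these moments into a characteristic function, and control its secondary main terms with Bessel functions.

In the arXiv version of [CGK], the final comparison of characteristic functions (Proposition 3.1) is proved only for frequencies $o\big((\log\log T)^{-11/2}/\log\log\log T\big)$. Lévy's continuity theorem requires fixed frequencies, so that step needs a further argument. The proof below uses no result from [CGK], [C1] or [C2].

### What is new

The main new step is Lemma 3, which says that a slightly displaced random zero is asymptotically a uniform random point. It follows in a few lines from the positivity of the Fejér kernel. It removes the Landau–Gonek formula, all discrete moments, and their secondary terms.

The rest of the proof uses one classical explicit formula and moments of fixed order over $[0,T]$. Weights and prime powers stay inside the approximating polynomial, so they create no remainder terms. Selberg's central limit theorem is not assumed.

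The method also gives a sharp form of the theorem, proved separately in Section 5.

**Theorem 2.** *Assume GRH. Then (1) holds for every nonzero $(a_1,\dots,a_J)$ and all $A<B$ if and only if, for every $j$ and every $\varepsilon>0$,*
$$\#\Big\{0<\gamma\le T:\ \eta_{\chi_j}(\gamma)\le\frac{\exp(-\varepsilon\sqrt{\log\log T})}{\log T}\Big\}=o(N(T)). \tag{2}$$

### Sources of ideas

The explicit formula (5) and its integration are taken from Soundararajan [So, §2], who adapted an identity of Selberg. Using a prime sum of length $T^{1/V}$, with $V$ growing slowly, and discarding points that have a nearby zero follows Hough [Ho] and Radziwiłł and Soundararajan [RS2]. The general plan of passing from a continuous limit theorem to one over zeros goes back to Hejhal [He]. Selberg's theorem weighted by linear statistics of zeros, which is related in spirit to Lemma 3, is studied in [FGM].

## 2. Notation and classical facts

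All limits are as $T\to\infty$. Implied constants may depend on the characters and on the $a_j$. In Sections 2 and 3, $\chi$ is any fixed primitive character. We allow $\chi=1$, for which $L(s,\chi)=\zeta(s)$.

We use the following textbook facts [D, MV].

**(F1)** $N(T)\sim\frac{T}{2\pi}\log T$.

**(F2)** Mertens' estimates hold: for a fixed nonprincipal character $\psi$,
$$\sum_{n\le x}\frac{\Lambda(n)}n\ll\log x,\qquad \sum_{p\le x}\frac1p=\log\log x+O(1),\qquad \sum_{p\le x}\frac{\psi(p)}p=O(1).$$

**(F3)** If $t\ge2$ is not one of the $\gamma_\chi$, the functional equation and Stirling's formula give
$$-\operatorname{Re}\frac{L'}{L}(\tfrac12+it,\chi)=\tfrac12\log t+O(1).$$

**(F4)** The Hadamard product gives
$$\Big(\frac{L'}{L}\Big)'(s,\chi)=-\sum_\omega\frac1{(\omega-s)^2}.$$
Here $\omega$ runs over all zeros of $L(s,\chi)$, trivial and nontrivial, and the pole of $\zeta$ counts as a zero of multiplicity $-1$.

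Let $V=V(T)\to\infty$ with $V\le\log\log\log T$. Any such choice works for Theorem 1. Put
$$X=T^{1/V},\qquad \ell=\log X=\frac{\log T}{V}.$$
Then $X=T^{o(1)}$ and $\log\log X\sim\log\log T$. Define
$$\lambda(n)=\frac{\Lambda(n)}{\log n}\Big(1-\frac{\log n}{\ell}\Big),\qquad P_\chi(t)=\sum_{2\le n\le X}\frac{\lambda(n)\chi(n)}{n^{1/2+it}},\qquad S(t)=\sum_{j=1}^Ja_j\operatorname{Re}P_{\chi_j}(t).$$
The Fejér kernel and the associated smoothed count of zeros are
$$F(x)=\frac{1-\cos x}{\pi x^2},\qquad Z_\chi(t)=\sum_{\gamma_\chi}F\big(\ell(t-\gamma_\chi)\big).$$
The function $F$ is a probability density on $\mathbb R$.

We use three independent random variables:

- $u$ is uniform on $[0,T]$;
- $\gamma$ is uniform among the $N(T)$ ordinates in $(0,T]$;
- $\xi$ has density $F$.

We write $Y=O_{\mathbb P}(b)$ if $\lim_{M\to\infty}\limsup_{T\to\infty}\mathbb P(|Y|>Mb)=0$. Such bounds can be added and multiplied, and they are unaffected by events of probability $o(1)$. By Markov's inequality, $\mathbb E|Y|\ll b$ implies $Y=O_{\mathbb P}(b)$.

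In this notation, $\mathscr H_{0,\chi}$ says exactly that $1/\eta_\chi(\gamma)=O_{\mathbb P}(\log T)$. Also $\xi=O_{\mathbb P}(1)$, since its law does not depend on $T$.

## 3. Three lemmas

For real $x\neq0$ put
$$K(x)=\operatorname{Re}\int_0^\infty\frac{e^{-y-ix}}{(y+ix)^2}\,dy .$$
The integrand has modulus at most $e^{-y}x^{-2}$, so $|K(x)|\le x^{-2}$.

**Lemma 1 (the explicit formula).** *Assume GRH. If $\sqrt T\le t\le2T$ and $t$ is not one of the $\gamma_\chi$, then*
$$\ell Z_\chi(t)\le\frac{\log T}{2\pi}+|P_\chi'(t)|+O(1) \tag{3}$$
*and*
$$\log|L(\tfrac12+it,\chi)|=\operatorname{Re}P_\chi(t)+\sum_{\gamma_\chi}K\big(\ell(t-\gamma_\chi)\big)+O(V). \tag{4}$$

*Proof.* Let $s=\frac12+v+it$ with $v\ge0$. Evaluate
$$\frac1{2\pi i\,\ell}\int_{2-i\infty}^{2+i\infty}-\frac{L'}{L}(s+w,\chi)\frac{X^w}{w^2}\,dw$$
first term by term, and then by moving the contour to the left. The shift is justified by the usual bound $O(\log^2|w|)$ for $L'/L$ on suitable contours [D, §§17, 19]. As in [So, Lemma 1], this gives
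$$-\frac{L'}{L}(s,\chi)=\sum_{2\le n\le X}\frac{\lambda(n)\chi(n)\log n}{n^s}+\frac1\ell\Big(\frac{L'}{L}\Big)'(s,\chi)+\frac1\ell\sum_\omega\frac{X^{\omega-s}}{(\omega-s)^2}. \tag{5}$$
The trivial zeros and the pole are simple and lie at integers $\le1$. They therefore contribute $O(1/t)$ to the sum in (F4), and $O(X^{1/2-v}/t)=O(X^{-v})$ to the last sum in (5).

To prove (3), take $v=0$. The sum over $n$ is then $iP_\chi'(t)$. By (F4), a nontrivial zero $\omega$ contributes to the real part of the last two terms the amount
$$\operatorname{Re}\frac{X^{\omega-s}-1}{\ell(\omega-s)^2}=\frac{1-\cos(\ell(t-\gamma_\chi))}{\ell(t-\gamma_\chi)^2}=\pi\ell\,F\big(\ell(t-\gamma_\chi)\big).$$
Taking real parts in (5) and using (F3), we obtain
$$\tfrac12\log t=\operatorname{Re}\big(iP'_\chi(t)\big)+\pi\ell Z_\chi(t)+O(1),$$
which implies (3).

To prove (4), integrate (5) over $0\le v<\infty$ and take real parts. The left side gives $\log|L(\frac12+it,\chi)|$, and the sum over $n$ gives $\operatorname{Re}P_\chi(t)$. The middle term gives $-\ell^{-1}\operatorname{Re}\frac{L'}{L}(\frac12+it,\chi)$, which is $O(V)$ by (F3). The last sum may be integrated term by term because $\sum_{\gamma_\chi}(t-\gamma_\chi)^{-2}<\infty$. After the substitution $y=\ell v$, each nontrivial zero gives $K(\ell(t-\gamma_\chi))$. The remaining $\omega$ give $O(1)$. ∎

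**Lemma 2 (the polynomial at a uniform point).**

(a) *Uniformly for real $h$, we have $\mathbb E|P_\chi'(u+h)|\ll\ell$.*

(b) *$S(u)/\sigma$ converges in distribution to the standard normal law.*

*Proof.* For distinct positive integers $m,n$ we have $|\log(m/n)|\ge1/\max(m,n)$. Hence
$$\mathbb E\,(m/n)^{iu}=\mathbf 1_{m=n}+O\big(\max(m,n)/T\big). \tag{6}$$
Expanding the square and using (F2) gives
$$\mathbb E|P'_\chi(u+h)|^2\le\sum_{n\le X}\frac{\Lambda(n)^2}{n}+O(X^3/T)\ll\ell^2 .$$
Part (a) follows by the Cauchy–Schwarz inequality.

For (b), let the variables $U(p)$, for $p$ prime, be independent and uniform on the unit circle. Extend $U$ completely multiplicatively, so that $\mathbb E\,\overline{U(m)}U(n)=\mathbf 1_{m=n}$. Put $c(n)=\sum_ja_j\chi_j(n)$. Replacing $n^{-iu}$ by $U(n)$ turns $S(u)$ into
$$Y=\sum_{p\le X}Y_p,\qquad Y_p=\operatorname{Re}\sum_{r\ge1,\ p^r\le X}\frac{\lambda(p^r)c(p^r)}{p^{r/2}}U(p)^r .$$
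For fixed $k$, the expansion of $S(u)^k$ has at most $(2X)^k$ terms. Each is a bounded multiple of some $(m/n)^{iu}$ with $m,n\le X^k$. So (6) gives
$$\mathbb E\,S(u)^k=\mathbb E\,Y^k+O_k(X^{2k}/T)=\mathbb E\,Y^k+o(1). \tag{7}$$

The $Y_p$ are independent, have mean zero, and satisfy
$$|Y_p|\ll p^{-1/2},\qquad \mathbb E\,Y_p^2=\frac{|c(p)|^2}{2p}+O\Big(\frac{\log p}{p\,\ell}+\frac1{p^2}\Big).$$
Since $\chi_i\overline{\chi_j}$ is nonprincipal for $i\ne j$, (F2) gives
$$\sum_{p\le X}\mathbb E\,Y_p^2=\tfrac12(a_1^2+\dots+a_J^2)\log\log X+O(1)\sim\sigma^2 .$$
By Taylor's theorem, uniformly for $z$ in any bounded subset of $\mathbb C$,
$$\mathbb E\,e^{zY/\sigma}=\prod_{p\le X}\exp\Big(\frac{z^2\,\mathbb E\,Y_p^2}{2\sigma^2}+O\big(\sigma^{-3}p^{-3/2}\big)\Big)\longrightarrow e^{z^2/2}.$$
The Taylor coefficients therefore converge, so each moment of $Y/\sigma$ tends to the corresponding normal moment. By (7) the same holds for $S(u)/\sigma$. The method of moments gives (b). ∎

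**Lemma 3 (a displaced zero is a uniform point).** *Assume RH and put $\tau=\gamma+\xi/\ell$. Then, uniformly over Borel sets $E\subseteq\mathbb R$,*
$$\mathbb P(\tau\in E)=\mathbb P(u\in E)+o(1).$$

*Proof.* Since $F\ge0$, the density of $\tau$ satisfies
$$\frac{\ell}{N(T)}\sum_{0<\gamma\le T}F\big(\ell(t-\gamma)\big)\le\frac{\ell Z_1(t)}{N(T)} .$$
With probability $1-o(1)$ we have $|\xi|\le\ell$ and, by (F1), $\sqrt T+1\le\gamma\le T-1$. In that case $\tau\in[\sqrt T,T]$. Apply (3) with $\chi=1$, followed by (F1) and Lemma 2(a):
$$\begin{aligned}\mathbb P(\tau\in E)&\le\frac1{N(T)}\int_{E\cap[\sqrt T,T]}\Big(\frac{\log T}{2\pi}+|P_1'(t)|+O(1)\Big)dt+o(1)\\&\le\mathbb P(u\in E)+O\Big(\frac{\ell}{\log T}\Big)+o(1).\end{aligned}$$
Here $\ell/\log T=1/V\to0$. The same bound for the complement of $E$ gives the reverse inequality. ∎

The set $E$ may depend on $T$. Thus any limit law or $O_{\mathbb P}$ bound for a function of $u$ also holds for the same function of $\tau$.

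## 4. Proof of Theorem 1

By Lemmas 2(b) and 3, $S(\tau)/\sigma$ is asymptotically standard normal. We show that $\mathcal L(\rho)$ is close to $S(\tau)$. Let $\chi$ be one of the $\chi_j$.

**Step 1: the displacement barely changes the polynomial.** Put
$$M(t)=\int_{-V/\ell}^{V/\ell}|P_\chi'(t+h)|\,dh.$$
Lemma 2(a) gives $\mathbb E\,M(u)\ll V$, so $M(\tau)=O_{\mathbb P}(V)$ by Lemma 3. With probability $1-o(1)$ we have $|\xi|\le V$, and then $|P_\chi(\gamma)-P_\chi(\tau)|\le M(\tau)$. Hence
$$P_\chi(\gamma)=P_\chi(\tau)+O_{\mathbb P}(V). \tag{8}$$

**Step 2: few zeros of $L(s,\chi)$ lie near $\rho$.** By (3) and Lemma 2(a), $Z_\chi(u)+Z_\chi(u+\pi/\ell)=O_{\mathbb P}(V)$. By Lemma 3 the same holds with $\tau$ in place of $u$. For real $y$,
$$F(y)+F(y+\pi)\ge\frac{(1-\cos y)+(1+\cos y)}{\pi(|y|+\pi)^2}=\frac{2}{\pi(|y|+\pi)^2}.$$
Take $y=\ell(\tau-\gamma_\chi)=\ell(\gamma-\gamma_\chi)+\xi$, so that $|y|+\pi\le(|\xi|+\pi)(1+\ell|\gamma-\gamma_\chi|)$. Summing over $\gamma_\chi$ gives
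$$W_\chi:=\sum_{\gamma_\chi}\frac1{(1+\ell|\gamma-\gamma_\chi|)^2}\le\frac\pi2(|\xi|+\pi)^2\big(Z_\chi(\tau)+Z_\chi(\tau+\pi/\ell)\big)=O_{\mathbb P}(V). \tag{9}$$

**Step 3: apply the spacing hypothesis.** Hypothesis $\mathscr H_{0,\chi}$ gives $1/(\ell\eta_\chi(\gamma))=O_{\mathbb P}(V)$. In particular, with probability $1-o(1)$ we have $\eta_\chi(\gamma)>0$ and $\gamma\ge\sqrt T$, so (4) applies at $t=\gamma$. Since $|K(x)|\le x^{-2}=(1+1/|x|)^2(1+|x|)^{-2}$,
$$\sum_{\gamma_\chi}\big|K\big(\ell(\gamma-\gamma_\chi)\big)\big|\le\Big(1+\frac1{\ell\eta_\chi(\gamma)}\Big)^2W_\chi=O_{\mathbb P}(V^3).$$
Insert this and (8) into (4), multiply by $a_j$, and sum over $j$. We obtain
$$\mathcal L(\rho)=S(\tau)+O_{\mathbb P}(V^3).$$
Since $V^3=o(\sigma)$, the difference $\mathcal L(\rho)/\sigma-S(\tau)/\sigma$ tends to $0$ in probability. Hence $\mathcal L(\rho)/\sigma$ is asymptotically standard normal, which is (1). ∎

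The joint normality and asymptotic independence in [CGK, Theorem 1.2] follow at once by the Cramér–Wold theorem.

## 5. Proof of Theorem 2

The spacing hypothesis entered only in Step 3, so (8) and (9) hold under GRH alone. We redo Step 3 with the sharper estimate
$$K(x)=-\log^+\frac1{|x|}+O\big((1+|x|)^{-2}\big), \tag{10}$$
where $\log^+=\max(\log,0)$.

For $|x|\ge1$, (10) follows from $|K(x)|\le x^{-2}$. Let $0<|x|<1$ and put $z=y+ix$. The range $y\ge1$ contributes $O(1)$ to $K(x)$. For $0\le y\le1$ we have $e^{-z}z^{-2}=z^{-2}-z^{-1}+O(1)$, and
$$\operatorname{Re}\int_0^1\frac{dy}{z^2}=-\frac1{1+x^2},\qquad \operatorname{Re}\int_0^1\frac{dy}{z}=\log\frac{|1+ix|}{|x|}.$$
This proves (10).

Define the $[0,\infty]$-valued random variables
$$R_\chi=\sum_{\gamma_\chi}\log^+\frac1{\ell|\gamma-\gamma_\chi|},\qquad \Delta_\chi=\log^+\frac1{\eta_\chi(\gamma)\log T}.$$
By (4), (8), (9) and (10),
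$$\log|L(\rho,\chi)|=\operatorname{Re}P_\chi(\tau)-R_\chi+O_{\mathbb P}(V). \tag{11}$$
If $L(\rho,\chi)=0$, both sides are $-\infty$ and we take the error term to be $0$.

The sum $R_\chi$ has at most $4W_\chi$ nonzero terms, and its largest term lies between $\Delta_\chi$ and $\Delta_\chi+\log V$. Thus
$$\Delta_\chi\le R_\chi\le4W_\chi(\Delta_\chi+\log V). \tag{12}$$
Put $b=\sqrt{\frac12\log\log T}$. Condition (2) says that $\Delta_{\chi_j}/b\to0$ in probability.

**Sufficiency.** Suppose (2) holds. Choose positive numbers $\varepsilon_T\to0$ such that $\mathbb P(\max_j\Delta_{\chi_j}>\varepsilon_Tb)\to0$, and take
$$V=\min\big(\varepsilon_T^{-1/2},\ \log\log\log T\big).$$
By (9) and (12), $R_{\chi_j}=O_{\mathbb P}(\varepsilon_T^{1/2}b+V\log V)$. So (11) shows that $(\mathcal L(\rho)-S(\tau))/\sigma\to0$ in probability, and (1) follows as before.

**Necessity.** Fix $\chi=\chi_j$, and take $a_j=1$ and all other coefficients zero. By (11) and Lemmas 2(b) and 3,
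$$\frac{\log|L(\rho,\chi)|}{b}=G-\frac{R_\chi}{b},$$
where $G$ is real-valued and asymptotically standard normal. If (1) holds, then $G-R_\chi/b$ has the same limit law as $G$. With $\arctan(-\infty)=-\pi/2$, it follows that
$$\mathbb E\big[\arctan G-\arctan(G-R_\chi/b)\big]\to0 .$$
The expression in brackets is nonnegative. For fixed $M,\varepsilon>0$, it is at least $\varepsilon/(1+(M+\varepsilon)^2)$ on the event $\{|G|\le M,\ R_\chi\ge\varepsilon b\}$. That event therefore has probability $o(1)$. Letting $M\to\infty$ shows that $R_\chi/b\to0$ in probability. By (12), $\Delta_\chi/b\to0$ in probability, which is (2). ∎
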